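\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Theorem}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Mt}{\widetilde M}

\begin{document}

\title{A short proof of rigidity for pseudo-Anosov flows\\
transverse to $\R$-covered foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent
{\bf Abstract} -- Fenley proved that an $\R$-covered foliation is transverse to at most one regulating and at most one non regulating pseudo-Anosov flow, and he identified the foliations for which the second kind occurs. We prove all of this using planar topology and standard facts about orbit spaces, with no geometry on the leaves. Two regulating flows are compared by following the axis of a single covering translation that fixes a leaf.}

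\section{Introduction}

Foliations of $3$-manifolds often come with transverse pseudo-Anosov flows, and one would like to know to what extent the foliation determines the flow. The model is a surface bundle over the circle, where the answer is the uniqueness of the pseudo-Anosov representative of a mapping class. Fenley \cite{Fe13} settled the question for all {\em $\R$-covered} foliations, those whose lift to the universal cover has a line as its leaf space. A transverse flow is called {\em regulating} when each lifted orbit meets all the lifted leaves. Regulating pseudo-Anosov flows were constructed in the atoroidal setting by Calegari \cite{Cal} and Fenley \cite{Fe02}.

Throughout, $M$ is a closed connected $3$-manifold, not necessarily orientable. Pseudo-Anosov flows include topological Anosov flows and have no $1$-prongs. Two flows, or two foliations, are {\em conjugate} if a homeomorphism carries the orbits, or leaves, of one to those of the other. A {\em blow down} of a foliation collapses the fibers of countably many disjoint foliated $I$-bundles.

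\begin{main}[Fenley]
Let $\G$ be an $\R$-covered foliation of $M$.
\begin{enumerate}
\item Any two pseudo-Anosov flows that are transverse to $\G$ and regulating are conjugate.
\item Any two that are transverse to $\G$ and not regulating are conjugate. Such a flow is an $\R$-covered Anosov flow, and a blow down of $\G$ is conjugate to its stable or its unstable foliation.
\end{enumerate}
\end{main}

The proof of part 1 in \cite{Fe13} first disposes of parabolic leaves and then makes the leaves hyperbolic by Candel's theorem \cite{Can}. It uses the quasigeodesic behavior of the traces of stable leaves \cite{Fe09} to attach the universal circle of $\G$ to each orbit space, treating uniform and non uniform foliations separately. Part 2 rests on the long article \cite{Fe05}.

Later work offers another route. The orbit space of a flow has its own ideal circle \cite{Fe12,Bo}, and the action of $\pi_1(M)$ on it determines the flow \cite{BFM,BBM}. Landry, Minsky and Taylor \cite{LMT} showed that in an oriented atoroidal manifold this circle is a universal circle for every transverse foliation. Universal circles have been used in this way to prove rigidity for finite depth foliations \cite{Hu,LT}. The passage from the flow to the foliation in \cite{LMT} still relies on Candel's theorem, on \cite{Fe09}, and on the leaf pocket theorem \cite{CD}.

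Here we compare the ideal circles of two regulating flows directly. The lifted leaf of $\G$ at height $t$ is a section for both flows, so it gives a homeomorphism $k_t$ between their orbit spaces. Take a covering translation that fixes a leaf. For a suitable half $\rho$ of an invariant path, the ideal endpoint of $k_t\rho$ is the same for all large $t$. Any four translates of $\rho$ can therefore be compared in one high leaf, where the Jordan curve theorem shows that the two flows put their endpoints in the same circular order. This is Proposition~\ref{circles}, and it replaces all the leafwise geometry. The paths $k_t\rho$ are a topological substitute for Thurston's markers \cite{CD}.

Section 2 states the facts we quote. None of them involves a transverse foliation. Section 3 proves part 2 by studying the height at which an orbit stops rising, and is not used afterwards. Sections 4 and 5 give short proofs of the properties of the ideal circle that we need; these are known in greater generality \cite{Fe12,Bo,BBM}. Section 6 proves part 1. Its last steps, from the circle to periodic orbits and then to the flow, follow the plan of \cite{Fe13}.

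\section{General facts about orbit spaces}

Let $\Phi$ be a pseudo-Anosov flow on $M$ and let $\Gamma=\pi_1(M)$. We also write $\Phi$ for its lift to the universal cover $\Mt$, and $\Theta\colon\Mt\to\OO$ for the projection to the space of orbits. A general reference for the following facts is \cite{BM}. Statements about stable leaves have unstable counterparts, here and later.

\medskip\noindent
{\bf (F1) The plane} \cite{FM}. The space $\OO$ is a plane and $\Theta$ is a trivial line bundle, so $\Gamma$ is torsion free. The stable and unstable foliations project to transverse singular foliations of $\OO$, with leaves $W^s(p)$ and $W^u(p)$. Singular points are isolated and a leaf contains at most one. The leaf $W^s(p)$ is a union of $k\ge2$ properly embedded rays from $p$, its {\em prongs}, and $k>2$ exactly when $p$ is singular. A stable leaf meets an unstable leaf at most once.

\medskip\noindent
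{\bf (F2) Periodic points} (see also \cite[\S2]{BBM}). A point or leaf is {\em periodic} if some $g\neq1$ preserves it. An element preserving a leaf fixes a point of it, and a leaf contains at most one periodic point. Singular points are periodic, and the periodic leaves of each foliation are dense. Call $g$ {\em forward at $p$} if it fixes $p$, preserves every prong at $p$, and translates the orbit $p$ forward. Such an element moves the other points of $W^s(p)$ away from $p$, and those of $W^u(p)$ towards $p$. Every $g\ne1$ fixing $p$ has a nonzero power that is forward at $p$.

\medskip\noindent
{\bf (F3) Lozenges} \cite{Fe98,Fe99}. If $g\neq1$ fixes two points, then a power of $g$ translates one orbit forward and another backward. If the stable leaf space is not Hausdorff, there are two periodic lozenges with a common unstable side. This provides $g\in\Gamma$ and fixed points $q,p_1,p_2$ of $g$ such that:
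\begin{itemize}
\item $g$ translates the orbit $q$ forward and the orbits $p_1,p_2$ backward;
\item $W^u(q)$ separates $p_1$ from $p_2$;
\item for $y\ne q$ in a certain unstable prong at $q$, the leaf $W^s(y)$ separates $q$ from $p_1$ and $p_2$, and it converges to both $W^s(p_1)$ and $W^s(p_2)$ as $y\to\infty$.
\end{itemize}

\noindent
{\bf (F4) $\R$-covered Anosov flows} \cite{Ba,Fe94}. These are the flows with no singular point and Hausdorff stable leaf space. Both leaf spaces are then lines, and $\Gamma$ acts minimally on them. Stable and unstable leaves can be labeled by real numbers $s$ and $u$, with $s$ increasing in either prescribed direction, so that one of the following holds.
\begin{itemize}
\item {\em Suspension case.} The flow is conjugate to the suspension of a hyperbolic automorphism of the torus, and $\Gamma=\Z^2\rtimes\Z$ has its standard affine action on $\OO=\R^2$.
\item {\em Skew case.} Here $\OO=\{(s,u): u<s<u+1\}$. An element $g$ preserving the orientation of the $s$-line acts by $(s,u)\mapsto(gs,gu)$, and $g(s+1)=gs+1$.
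\end{itemize}

\noindent
{\bf (F5) The ideal circle} \cite[Theorem 3]{Bo}, \cite{Fe12}. The plane $\OO$ is the interior of a closed disk $\D=\OO\cup\partial\OO$ to which the action of $\Gamma$ extends. Each ray in a leaf converges to a point of $\partial\OO$. Counting rays with a common tail as one, only countably many rays end at a given point, and uncountably many end in each open arc.

\medskip
We also use two elementary facts. A group acting freely on $\R$ is abelian (H\"older's theorem). A Hausdorff leaf space is a topological tree, so an element $g$ fixing none of its points has an axis: a line of leaves $W$, each separating $g^{-1}W$ from $gW$ \cite{RS}.

\begin{lemma}\label{susp}
Two flows on $M$ in the suspension case are conjugate, and their orbit spaces are equivariantly homeomorphic.
\end{lemma}

\begin{proof}
For either flow, the fiber subgroup $\Lambda\cong\Z^2$ is the kernel of $\Gamma\to H_1(M;\R)$. Fix $\gamma$ generating $\Gamma/\Lambda$. The monodromy or its inverse is conjugation by $\gamma$ on $\Lambda$. The orbit space is $\Lambda\otimes\R$, with $\Lambda$ acting by translations and $\gamma$ acting linearly.
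\end{proof}

A {\em half-plane} of a leaf $W$ is a component of $\OO-W$. It is open, and it is bounded by a line in $W$. We call it stable or unstable according to the type of $W$.

\begin{lemma}\label{recur}
{\rm(a)} Every regular point $x$ is joined, by a stable segment without singular points, to a point $z$ of an open unstable prong $\lambda$ that some $g\in\Gamma$ preserves and moves without fixed points. The prong $\lambda$ contains no singular point.

{\rm(b)} Every $\Gamma$-orbit in $\OO$ meets every half-plane.
\end{lemma}

\begin{proof}
(a) Periodic unstable leaves cross a short stable segment through $x$ densely, and at most one crossing point is periodic. Let $z$ be another one, and let $g$ be forward at the periodic point of $W^u(z)$.

(b) Let $H$ be a stable half-plane and put $C=\bigcap_{\gamma\in\Gamma}(\OO-\gamma H)$. This is a closed invariant union of stable leaves. It meets each unstable leaf in a connected set, because each $\OO-\gamma H$ does. Apply (a) to a regular point $x\in C$. Then $C$ contains $g^{-1}z$ and $gz$, hence a neighborhood of $z$ in $\lambda$, hence a neighborhood of $x$. The regular points form a connected set that is not contained in $C$. So $C$ has no regular point and is empty.
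\end{proof}

Now let $\Phi$ be transverse to $\G$, and let $h\colon\Mt\to\R$ be the projection to the leaf space of the lift of $\G$. Reversing $\Phi$ if necessary, we assume that $h$ increases strictly along orbits. Then $\Gamma$ acts on $\R$ by increasing homeomorphisms. By invariance of domain,
\[
(\Theta,h)\colon\Mt\longrightarrow\OO\times\R
\]
is an equivariant open embedding. It is onto exactly when $\Phi$ is regulating.

\section{The non regulating case}

Write $I(p)=(a(p),b(p))$ for the interval of heights taken by the orbit $p$. The functions $a$ and $b$ are equivariant and have two further properties.

First, {\em $b$ is constant on stable leaves and $a$ is constant on unstable leaves.} Indeed, compactness of $M$ gives $\epsilon>0$ such that $d(x,y)<\epsilon$ implies $h(y)<h(\Phi_1x)$. So forward asymptotic orbits have the same $b$, and the argument for $a$ is symmetric.

Second, {\em for each $t\in\R$ the sets $\{b>t\}$ and $\{a<t\}$ are nonempty, open and connected.} They are the projections of $h^{-1}(t,\infty)$ and $h^{-1}(-\infty,t)$, and $h$ is an open surjection with connected fibers.

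Suppose that $\Phi$ is not regulating. After reversing both $\Phi$ and $h$ if necessary, which exchanges stable and unstable, $b$ is finite somewhere. As in \cite{Fe05}, we will match the stable leaves with leaves of the lift of $\G$.

\begin{proposition}\label{rcov}
The flow $\Phi$ is an $\R$-covered Anosov flow. For a suitable invariant orientation of the stable leaf space, $b$ is a strictly increasing function $\R\to\R$, unbounded in both directions.
\end{proposition}

\begin{proof}
If $W$ is a stable leaf with $b(W)<\infty$, the connected set $\{b>b(W)\}$ lies in one half-plane $W^+$ of $W$. So $b$ is finite on another half-plane, and by Lemma~\ref{recur}(b) it is finite everywhere. Any two half-planes $W_1^+$ and $W_2^+$ meet, since both contain $\{b>t\}$ for large $t$. For distinct stable leaves it follows that
\begin{equation}\label{face}
W_2\subset W_1^+\quad\text{or}\quad W_1\subset W_2^+ .
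\end{equation}

{\em There are no singular points.} Given a regular point $x$, take $z,\lambda,g$ from Lemma~\ref{recur}(a), and order $\lambda$ from left to right so that $z<gz$. Say that $y\in\lambda$ points right, or left, if $W^s(y)^+$ contains the part of $\lambda$ on that side of $y$. By \eqref{face}, whenever $y<y'$, either $y$ points right or $y'$ points left. The points $z$ and $gz$ behave alike, so $z$ points one way or the other. If it points right, so does $gz$, and then so does every $y<gz$. If it points left, so does every $y>g^{-1}z$. Thus $W^s(x)^+$ is one of the two local sides of the leaf at $x$, and this choice of side is continuous near $x$. A half-plane is bordered by only two prongs, so no leaf is singular. We have also obtained an invariant coorientation of the stable foliation.

{\em The stable leaf space is Hausdorff.} Otherwise take $g,q,p_1,p_2$ as in (F3). If the coorientation along the distinguished prong pointed away from $q$, then by continuity the leaves $W^s(p_1)$ and $W^s(p_2)$ would violate \eqref{face}. So it points towards $q$. Hence neither $p_i$ lies in $W^s(q)^+$, and $b(p_i)\le b(q)$ for both $i$. The set $\{a<a(q)\}$ is connected or empty and misses $W^u(q)$, so $a(p_i)\geq a(q)$ for some $i$. For this $i$ we have $I(p_i)\subset I(q)$. This is impossible, since $g$ moves the points of these two intervals in opposite directions.

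Now (F4) applies. Let $s$ increase in the direction of the coorientation, so that $b$ is nondecreasing. It is unbounded above. The set where $b$ is locally constant is therefore a proper open invariant set, and by minimality it is empty. Finally, suppose that $t=\inf b$ is finite. Then $\Gamma$ fixes $t$. As $\Gamma$ acts freely on $\Mt$, no periodic $p$ has $t\in I(p)$, so $a(p)\ge t$ for all such $p$. The nonempty open set $\{a<t\}$ then misses every periodic unstable leaf, contrary to (F2).
\end{proof}

Put $c(t)=\sup\{s: b(s)\le t\}$. The map $c\colon\R\to\R$ is equivariant and nondecreasing, and $c\circ b$ is the identity. So $c$ is surjective, continuous and proper. Since $\{b>t\}$ is open, $t<b(s)$ is equivalent to $c(t)<s$. For $p=(s,u)$, let $J(p)$ be the interval $(u,s)$ in the skew case and $(-\infty,s)$ in the suspension case.

\begin{lemma}\label{model}
For every $p\in\OO$ we have $I(p)=c^{-1}(J(p))$.
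\end{lemma}

\begin{proof}
Both are open intervals with upper end $b(p)$. Suppose first that $g$ is forward at $p$. The stable leaves in $J(p)$ cross an open unstable prong at $p$, so $g$ fixes none of them. Thus both intervals are $g$-invariant and contain no fixed point of $g$, and they coincide.

Now fix $t$. By the periodic case, the open interval $\{u:a(u)<t\}$ agrees on a dense set of $u$ with $(-\infty,c(t))$ in the skew case, and with $\R$ in the suspension case. It therefore equals that interval, which gives the lower ends for all $p$.
\end{proof}

\begin{proof}[Proof of part 2 of the Theorem]
Let
\[
N=\{(s,u,v): (s,u)\in\OO,\ v\in J(s,u)\},
\]
where $\Gamma$ acts on $v$ as it does on $s$. In the skew case this is Thurston's space of triples \cite{Th}; see also \cite{BFeM}. By Lemma~\ref{model}, the map $\kappa=(\Theta,c\circ h)\colon\Mt\to N$ is a proper equivariant surjection. Hence $\Gamma$ acts properly discontinuously on $N$, and freely because it is torsion free.

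For the countably many $v$ such that $c^{-1}(v)$ is not a point, Lemma~\ref{model} shows that $h^{-1}(c^{-1}(v))$ is a product of a leaf and a closed interval. The map $\kappa$ collapses exactly the interval fibers of these products. So the levels of $v$ define a foliation $\G'$ of $N/\Gamma$ that is a blow down of $\G$.

We straighten $\kappa$ by the usual averaging along orbits (compare \cite{Gh,Ba}). Parametrize the $v$-lines of $N$ by an equivariant flow $\Xi$ that increases $v$, and write $\kappa(\Phi_\tau x)=\Xi_{\alpha(x,\tau)}\kappa(x)$. The continuous cocycle $\alpha$ is nondecreasing in $\tau$ and unbounded in both directions. By compactness of $M$ there is $T$ with $\alpha(x,T)>0$ for all $x$. Put
\[
\kappa'(x)=\Xi_{\beta(x)}\kappa(x),\qquad \beta(x)=\frac1T\int_0^T\alpha(x,\tau)\,d\tau .
\]
The $\Xi$-parameter of $\kappa'(\Phi_\tau x)$ has derivative $\alpha(\Phi_\tau x,T)/T$, which has a positive lower bound. So $\kappa'\colon\Mt\to N$ is a continuous equivariant bijection, hence a homeomorphism. It takes orbits to $v$-lines and stable leaves to levels of $s$.

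The formulas
\[
(s,u,v)\mapsto(v,\,s-1,\,u)\quad\text{(skew)},\qquad
(s,u,v)\mapsto(v,\,u,\,2v-s)\quad\text{(suspension)}
\]
define equivariant homeomorphisms of $N$ taking levels of $v$ to levels of $s$. Therefore $\G'$ is conjugate to the stable foliation of $\Phi$.

Let $\Psi$ be a second non regulating flow. Applying the above to $\Psi$, perhaps with $h$ reversed, gives a monotone equivariant map $c'$ onto its stable leaf space. Then $c'\circ b$ is a monotone equivariant map between the two stable leaf spaces. By minimality it has dense image and is nowhere locally constant, so it is a homeomorphism. An element $g\ne1$ that fixes a stable leaf fixes exactly one in the suspension case and infinitely many in the skew case. So the two flows are in the same case, and Lemma~\ref{susp} handles suspensions.

In the skew case both ends of every height interval are finite, by Lemma~\ref{model}. So $h$ need not be reversed for $\Psi$, and $c'\circ b$ is increasing. If $g\neq1$ fixes $(s,u)$, its fixed set in the stable leaf space is $\{s,u\}+\Z$. Thus $s+1$ is the second fixed point of $g$ above $s$. It follows that $c'\circ b$ commutes with $s\mapsto s+1$ on the periodic leaves, and by density everywhere. Applied to each coordinate, it identifies the spaces $N$ of the two flows equivariantly and preserves $v$-lines. Hence $\Phi$ and $\Psi$ are conjugate.
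\end{proof}

\section{Half-planes and their ideal points}

From now on $\Phi$ is regulating, so that $\Mt=\OO\times\R$ with the diagonal action. We begin with an observation from \cite{Fe13}.

\begin{lemma}\label{one}
No $g\neq1$ fixes two points of $\OO$, and both leaf spaces are Hausdorff. If $\Phi$ has no singular orbit, it is in the suspension case.
\end{lemma}

\begin{proof}
An element translating an orbit forward raises every height, and one translating an orbit backward lowers every height. So (F3) gives the first sentence. The skew case is excluded because there an element that is forward at $(s,u)$ also fixes $(s+1,u+1)$.
\end{proof}

{\em For the rest of this section and the next, assume that $\Phi$ has a singular orbit.}

\begin{lemma}\label{union}
{\rm(a)} The union of an increasing sequence of stable half-planes is a stable half-plane or all of $\OO$.

{\rm(b)} If a half-plane $H$ satisfies $H\subset gH$ and contains every fixed point of $g\neq1$ in $\OO$, then $\bigcup_{n\geq0} g^nH=\OO$.

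{\rm(c)} Let $H$ be a half-plane of $W^s(x)$, and let $(x,x']\subset H$ be an unstable arc without singular points. For $y\in(x,x')$ let $H_y$ be the half-plane of $W^s(y)$ containing $x'$. Then $H_y$ increases to $H$ as $y\to x$.
\end{lemma}

\begin{proof}
(a) Every frontier point of the union $\Omega$ is a limit of the boundary lines of the half-planes. As the leaf space is Hausdorff, the frontier lies in one leaf $W$. If it is nonempty, $\Omega$ is a connected, open and closed subset of $\OO-W$.

(b) Otherwise the union is a half-plane of a $g$-invariant leaf, and that leaf contains a fixed point outside $H$.

(c) The union is a half-plane contained in $H$ with $x$ in its frontier, so it is $H$.
\end{proof}

\begin{lemma}\label{ends}
The stable and unstable prongs at a point all have different endpoints in $\partial\OO$. Distinct stable leaves have no common endpoint.
\end{lemma}

\begin{proof}
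Two prongs at $p$ with the same endpoint would enclose a quadrant at $p$ having no other ideal point. The uncountably many stable rays entering this quadrant through its unstable side would all end there, contrary to (F5). By Lemma~\ref{union}(c), two distinct stable leaves are separated by uncountably many others. A common endpoint would be an endpoint of all of these, again contrary to (F5).
\end{proof}

The two ends of the boundary of a half-plane $H$ thus cut off an open arc $A(H)\subset\partial\OO$, and $\widehat H=H\cup A(H)$ is open in $\D$. If $H$ is stable, a stable leaf lies in $H$ exactly when one, or equivalently each, of its endpoints lies in $A(H)$.

\begin{lemma}\label{dense}
Every open arc $A\subset\partial\OO$ contains the endpoints of all the stable and unstable prongs at some singular point.
\end{lemma}

\begin{proof}
Uncountably many rays of one foliation, say the stable one, end in $A$. Only countably many leaves are singular, and countably many regular unstable leaves suffice to cross every stable ray. So three of these rays lie in distinct regular leaves and cross one regular unstable leaf into the same half-plane $H_0$. They cut out two adjacent half-strips in $H_0$, and at least one of these, $S$, has all its ideal points in $A$. Write $S=H_0\cap V_1\cap V_2$, where $V_1$ and $V_2$ are stable half-planes.

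We first find a singular point in $S$. Choose a periodic point $p$ such that $W^s(p)$ crosses the interior of the unstable side of $S$, and let $g$ be forward at $p$. Narrow $S$ around $W^s(p)$ so that the leaves $\partial V_i$ are still regular and cross $W^u(p)$. Then $p\in V_i\subset g^{-1}V_i$, so the sets $g^{-n}V_i$ increase to $\OO$ by Lemma~\ref{union}(b). Also, $H_0$ contains a half-plane $H_1$ with $gH_1\subset H_1$: take a half-plane of $W^u(p)$ if $p\in H_0$, and $H_0$ itself otherwise. By Lemma~\ref{recur}(b) there is a singular point $z_0\in H_1$. For large $n$, the singular point $z=g^nz_0$ lies in $S$.

The boundary of $S$ meets $W^s(z)$ at most once, so it meets at most two half-planes of $W^s(z)$. A third one, $H$, lies in $S$. Since $H$ contains a singular point, the same reasoning gives an unstable half-plane $H'\subset H$. Both leaves through a singular point of $H'$ lie in $H$, so their endpoints lie in $A$.
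\end{proof}

\begin{lemma}\label{arcs}
Let stable half-planes $H_n$ increase to $\Omega$. If $\Omega$ is a half-plane, then $\bigcup A(H_n)=A(\Omega)$. If $\Omega=\OO$, then $\bigcup A(H_n)$ is the complement of one point of $\partial\OO$.
\end{lemma}

\begin{proof}
The union of the arcs is open and connected, and by compactness it is not the whole circle. It contains the endpoints of every stable leaf in $\Omega$. By Lemma~\ref{dense} these are dense in $A(\Omega)$ in the first case, and in $\partial\OO$ in the second.
\end{proof}

\section{Dynamics on the ideal circle}

\begin{proposition}\label{dyn}
{\rm(a)} If $g$ fixes no point of $\OO$, it has fixed points $\xi_+,\xi_-\in\partial\OO$ such that $g^n\to\xi_+$ uniformly on compact subsets of $\D-\{\xi_-\}$ as $n\to+\infty$.

{\rm(b)} If $g$ is forward at $p$, then on $\partial\OO$ the endpoints of $W^s(p)$ are attracting fixed points and those of $W^u(p)$ are repelling fixed points. Every other point of $\partial\OO$ converges under iteration to an endpoint of $W^s(p)$.
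\end{proposition}

\begin{proof}
(a) By (F2), $g$ fixes no stable leaf. Take a regular leaf $W$ on its axis, and let $H$ and $K$ be the half-planes of $W$ containing $g^{-1}W$ and $gW$ respectively. Then $H\subset gH$ and $K\subset g^{-1}K$. By Lemmas \ref{union}(b) and \ref{arcs}, the sets $g^n\widehat H$ increase to the complement in $\D$ of a point $\xi_+$, and the sets $g^{-n}\widehat K$ increase to the complement of a point $\xi_-$. Each compact subset of $\D-\{\xi_-\}$ lies in some $g^{-m}\widehat K$. Its image under $g^{m+n}$ lies in the compact set $\D-g^n\widehat H$, which shrinks to $\xi_+$.

(b) Let $r$ be a stable prong at $p$, and let $H_r$ be the half-plane of $W^u(p)$ that it enters. Take a regular unstable leaf crossing $r-\{p\}$, with half-planes $H\ni p$ and $K$. As before, the sets $g^n\widehat H$ increase to the complement of a point, which must be the endpoint of $r$. This time the sets $g^{-n}\widehat K$ increase to $\widehat H_r$, by Lemmas \ref{union}(c) and \ref{arcs}. So $g^n$ converges to the endpoint of $r$, uniformly on compact subsets of $\widehat H_r$. The arcs $A(H_r)$ cover all of $\partial\OO$ except the endpoints of $W^u(p)$. The same argument for $g^{-1}$ shows that those endpoints are repelling.
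\end{proof}

\begin{corollary}\label{minimal}
The action of $\Gamma$ on $\partial\OO$ is minimal, and $\Gamma$ has no nontrivial abelian normal subgroup.
\end{corollary}

\begin{proof}
By Lemma~\ref{dense} and Proposition~\ref{dyn}(b), every orbit enters every open arc. For $g\ne1$, the proposition shows that the set $P(g)$ of points of $\partial\OO$ with finite $g$-orbit is finite and nonempty. An element $g'\neq1$ commuting with $g$ permutes this set, so $P(g)\subset P(g')$, and by symmetry they are equal. A nontrivial abelian normal subgroup would thus give a nonempty finite invariant set.
\end{proof}

\section{Comparison of two regulating flows}

Let $\Phi$ and $\Psi$ be regulating pseudo-Anosov flows for $\G$, directed so that $h$ increases along both, with orbit spaces $\OO$ and $\OO'$. Let $k_t(p)\in\OO'$ be the $\Psi$-orbit that meets the $\Phi$-orbit $p$ at height $t$. Each $k_t\colon\OO\to\OO'$ is a homeomorphism, $k_t(p)$ is continuous in $(t,p)$, and
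\begin{equation}\label{equiv}
k_t\circ\gamma=\gamma\circ k_{\gamma^{-1}t}\qquad(\gamma\in\Gamma).
\end{equation}

\begin{proposition}\label{circles}
If both flows have singular orbits, there is an equivariant homeomorphism $\partial\OO\to\partial\OO'$.
\end{proposition}

\begin{proof}
The group $\Gamma$ is not abelian, so by H\"older's theorem some $g\neq1$ fixes a height, which we take to be $0$. As $g$ has no fixed point in $\Mt$, it has none in $\OO$ or $\OO'$. Replacing $g$ by its inverse if necessary, we may assume that $g^{-1}T\le T$ for arbitrarily large $T$. Let $\xi\in\partial\OO$ and $\xi'\in\partial\OO'$ be the attracting points of $g$ given by Proposition~\ref{dyn}(a).

Choose a path $\rho\colon[0,\infty)\to\OO$ with $\rho(x+1)=g\rho(x)$. It converges to $\xi$. Given $t\geq0$, choose $T\geq t$ with $g^{-1}T\le T$. Then $g^{-n}t\in[0,T]$ for all $n\geq0$, and \eqref{equiv} gives
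\[
k_t\rho\bigl([n,n+1]\bigr)\subset g^nC,\qquad\text{where}\quad
C=\bigcup_{0\le\tau\le T}k_\tau\rho\bigl([0,1]\bigr).
\]
Since $C$ is compact, $k_t\rho$ converges to $\xi'$. By \eqref{equiv} again, {\em the path $k_t\gamma\rho$ converges to $\gamma\xi'$ whenever $t\geq\gamma(0)$.} This has the following consequence.

\begin{itemize}
\item[$(*)$] If $\gamma_1\xi,\gamma_2\xi$ separate $\gamma_3\xi$ from $\gamma_4\xi$, then $\{\gamma_1\xi',\gamma_2\xi'\}$ and $\{\gamma_3\xi',\gamma_4\xi'\}$ do not lie in disjoint closed arcs.
\end{itemize}

Suppose they did, and take $t$ larger than all four heights $\gamma_i(0)$. In a neighborhood of the first arc, join tails of $k_t\gamma_1\rho$ and $k_t\gamma_2\rho$ to form one bi-infinite path in $\OO'$. Do the same for the other pair in a disjoint neighborhood of the second arc. Applying $k_t^{-1}$ gives disjoint paths in $\OO$, one from $\gamma_1\xi$ to $\gamma_2\xi$ and one from $\gamma_3\xi$ to $\gamma_4\xi$. This is impossible in a disk, which proves $(*)$. The same proof works with the two flows exchanged.

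Next suppose that $\gamma_1\xi\ne\gamma_2\xi$ but $\gamma_1\xi'=\gamma_2\xi'=\eta$. By $(*)$, one of the two open arcs bounded by $\gamma_1\xi$ and $\gamma_2\xi$, say $A$, has the property that $\gamma\xi\in A$ implies $\gamma\xi'=\eta$. By minimality, finitely many translates $\delta_jA$ cover $\partial\OO$. Every point of $\Gamma\xi'$ is then one of the points $\delta_j\eta$, contradicting minimality on $\partial\OO'$.

This and the symmetric statement show that $\gamma\xi\mapsto\gamma\xi'$ is a well defined equivariant bijection between dense subsets of the two circles. By $(*)$ it preserves separation of pairs, so it preserves or reverses circular order. It therefore extends to an equivariant homeomorphism.
\end{proof}

The next step is an easy case of the results of \cite{BFM,BBM}, and we prove it directly.

\begin{proposition}\label{planes}
If both flows have singular orbits, there is an equivariant homeomorphism $f\colon\OO\to\OO'$.
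\end{proposition}

\begin{proof}
Identify the two circles by Proposition~\ref{circles}, and write $\partial W$ for the set of endpoints of a leaf $W$. Let $g$ be forward at $p\in\OO$. It has at least four fixed points on the circle, so by Proposition~\ref{dyn}(a) it fixes some $p'\in\OO'$. Since $g$ raises heights, a positive power of $g$ is forward at $p'$. Comparing attracting fixed points gives $\partial W^s(p)=\partial W^s(p')$.

Let $H\subset\OO$ be any stable half-plane. By Lemma~\ref{union}(c) it is an increasing union of half-planes $H_n$ of periodic leaves. By the previous paragraph there are stable half-planes $H_n'\subset\OO'$ with $A(H_n')=A(H_n)$, and these also increase. By Lemmas \ref{union}(a) and \ref{arcs}, their union is a half-plane $H'$ with $A(H')=A(H)$. By symmetry, the stable half-planes of the two flows determine the same family of arcs.

By Lemma~\ref{ends}, the endpoint sets of stable leaves are the classes of the equivalence relation generated by identifying the two ends of each such arc. Hence there is a bijection $W\mapsto W'$ between the stable leaves of the two flows with $\partial W=\partial W'$. There is a similar bijection $U\mapsto U'$ for unstable leaves.

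Again by Lemma~\ref{ends}, $W$ meets $U$ exactly when two points of $\partial W$ separate two points of $\partial U$. So $f(W\cap U)=W'\cap U'$ defines an equivariant bijection. It matches the half-planes of the two flows, because a half-plane is the union of the leaves of its type that end in its arc. Finally, half-planes generate the topology: a small open polygon around a point, with one side crossing each prong, is the intersection of the half-planes determined by its sides. Thus $f$ is a homeomorphism.
\end{proof}

We can now prove part 1 of the Theorem, in the following form.

\begin{theorem}
Let $\Phi$ and $\Psi$ be pseudo-Anosov flows that are transverse to $\G$ and regulating. Then they are conjugate by a homeomorphism of $M$ that preserves each leaf of $\G$.
\end{theorem}

\begin{proof}
If one flow has no singular orbit, it is a suspension by Lemma~\ref{one}, and $\Gamma$ has a normal subgroup $\Z^2$. By Corollary~\ref{minimal} the other flow has no singular orbit either, so it too is a suspension. In every case, Lemma~\ref{susp} or Proposition~\ref{planes} gives an equivariant homeomorphism $f\colon\OO\to\OO'$. The map
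\[
\Mt=\OO\times\R\ \xrightarrow{\ f\times\mathrm{id}\ }\ \OO'\times\R=\Mt
\]
is an equivariant homeomorphism that preserves heights and takes $\Phi$-orbits to $\Psi$-orbits. It descends to the required conjugacy.
\end{proof}

\end{document}
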